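\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\gb}{\nabla}
\newcommand{\lec}{\le_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\theta}
\newcommand{\vfi}{\varphi}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ilap}{\Delta^{-1}}
\newcommand{\Pbar}{\bar{\mathsf P}}
\newcommand{\PK}{\mathsf{P}_{\!K}}
\newcommand{\wt}{\tilde\omega}
\newcommand{\nm}[1]{\|{#1}\|}
\newcommand{\nmi}[1]{\|{#1}\|_{L^\infty}}
\newcommand{\ddt}[1]{\frac{\mathrm{d}{#1}}{\mathrm{d}t}}
\newcommand{\Attr}{\mathcal{A}}
\newcommand{\dimh}{\mathrm{dim}_H}

\begin{document}

\title[Optimal Bounds on a Rotating Sphere]%
{Optimal bounds for the Navier--Stokes equations\\ on a rapidly rotating sphere}
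\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier--Stokes equations, rotating sphere, zonal flow,
energy--Casimir method, global attractor}
\subjclass[2020]{Primary: 35B40, 35B41, 35Q30, 76U60}

\begin{abstract}
We determine how nearly zonal a forced viscous flow must eventually be on
a sphere rotating at the rate $1/\eps$.
Our bound is optimal, up to a constant, jointly in $\eps$, the viscosity $\mu$
and the size of the forcing.
Under the hypothesis of Wirosoetisno [2015, DCDS-B 20:1251--1259], it lowers
the non-zonal energy from $O(\eps)$ to $O(\eps^2)$.
For steady square-integrable body forces with large Grashof number $G$,
we prove that the global attractor is a point when $\eps\mu G^2\log G$ is small,
and that it need not be a point when $\eps\mu G^2$ is large.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The vorticity of an incompressible fluid of viscosity $\mu$ on the unit sphere,
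which turns about its polar axis at the rate $1/\eps$, obeys
\begin{equation}\label{q:nse}
   \dy_t\omega+\dy(\psi,\omega)+\frac2\eps\,\dy_\phi\psi=\mu\Delta\omega+f,
   \qquad \psi=\ilap\omega .
\end{equation}
Here $\phi$ is the longitude, $z=\cos\tht$ with $\tht$ the colatitude, and
$\dy(a,b)=\dy_\phi a\,\dy_z b-\dy_z a\,\dy_\phi b$.
The forcing $f$ is the curl of the body force, and $\omega$, $\psi$ and $f$
have zero mean.
With $\Pbar$ the average over $\phi$, we call $\bar u:=\Pbar u$ the zonal part
of $u$ and $\tilde u:=u-\bar u$ its non-zonal part.

Wirosoetisno \cite{W}, following his work with Al-Jaboori on the $\beta$-plane
\cite{AW}, proved that
$\nm{\wt(t)}_{L^2}^2+\mu\int_t^{t+1}\nm{\gb\wt}_{L^2}^2\dd\tau=O(\eps)$
for large $t$, provided that $f$ is bounded in $H^2$ and $\dy_tf$ is
uniformly locally square integrable.
He deduced that for steady forcing the global attractor $\Attr$ is a point once
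$\eps$ lies below an unspecified threshold.
On the $\beta$-plane, with regular forcing, Farhat, Kumar and Martinez
\cite{FKM} obtained the threshold $\eps\mu\le c\,G^{-9/2}(1+\log G)^{-1/2}$
in terms of the Grashof number $G$, as well as dimension bounds beyond it.
See also \cite{MW} for determining modes and \cite{CM} for the inviscid problem.

The purpose of this article is to find the true size of $\wt$ and of the threshold.
Theorem~\ref{t:main} bounds $\wt$ for forcing in any $H^s$ with $s>-1$, and
the bound is attained, up to a constant, for all values of the parameters.
Theorems \ref{t:attr} and~\ref{t:low} concern the largest $\eps_*$ such that
$\Attr$ is a point for all $\eps<\eps_*$ and all steady forcings with
$\nm{f}_{H^{-1}}\le\mu^2G$.
They give, for large $G$,
\begin{equation}\label{q:thr}
   \frac{c}{G^2\log G}\le\mu\,\eps_*\le\frac{C}{G^2}\,.
\end{equation}
They also identify the optimal power of $G$ for every rougher class of forcing
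down to $H^{-2}$, and for smooth forcing of fixed shape, where it is $G^{-1}$.

The proofs in \cite{AW,FKM,W} integrate by parts in time.
We use instead the energy--Casimir method of Arnold \cite{Arn}, in the
finite-amplitude form developed for zonal flows by McIntyre and Shepherd
\cite{MS,Sh87,Sh88}; see \cite{CG} for recent work on the Euler equations on
the sphere and \cite{GS} for a use of Arnold's quadratic form with viscosity.
What we add is a version that tolerates viscosity and a rough, non-zonal,
time-dependent basic state, together with a construction of that state.
The second inequality in \eqref{q:thr} rests on the unstable vortex of
Vishik \cite{Vi,ABC}.
Rescaled copies of this vortex were used in \cite{KISZ} to bound attractor
dimensions from below in the absence of rotation.

\medskip
We write $(\cdot,\cdot)$ and $\nm{\cdot}$ for the inner product and norm of
$L^2(S^2)$, and recall that $(\dy(a,b),c)$ is totally antisymmetric.
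The orthonormal spherical harmonics $Y_{(k,\hat k)}\propto\ex^{\im\hat k\phi}$
satisfy $-\Delta Y_{(k,\hat k)}=\lambda_kY_{(k,\hat k)}$ with $\lambda_k=k(k+1)$.
For real $s$, the $H^s$ norm is
$\nm{u}_s^2:=\sum\max\{1,\lambda_k\}^s\,|u_{(k,\hat k)}|^2$.
The size of the forcing is measured by a number $G>0$ such that
\begin{equation}\label{q:hyp}
   \nm{f(t)}_s^2+\frac1\mu\int_t^{t+1/\mu}\nm{\dy_\tau f}_{s-2}^2\dd\tau
   \le\mu^4G^2\qquad\text{for all }t\ge0 .
\end{equation}
For $s=2$ this is the hypothesis of \cite{W}.
For steady $f$ and $s=-1$, the least such $G$ is the usual Grashof number.
Initial vorticities are in $L^2$, and we refer to \cite{Il} for
well-posedness and the existence of $\Attr$.
As in \cite{W}, $x\lec y$ stands for $x\le cy$; our constants depend on $s$ only.

Measuring $t$, $\omega$ and $f$ in units of $1/\mu$, $\mu$ and $\mu^2$ turns
\eqref{q:nse} into
\begin{equation}\label{q:beta}
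   \dy_t\omega+\dy(\psi,\omega+\beta z)=\Delta\omega+f,
   \qquad \beta:=\frac{2}{\eps\mu},
\end{equation}
and \eqref{q:hyp} into the same condition with $\mu=1$.
The theorems are stated for \eqref{q:nse}, while the lemmas and all proofs
refer to \eqref{q:beta}.

For real $K\ge1$, let $\PK$ be the orthogonal projection onto the span $V_K$
of the harmonics with $1\le k\le K$, and put $\ell_K:=(1+\log K)^{1/2}$.
We use freely that $\nm{\PK u}_{s+\rho}\le(2K)^\rho\nm{u}_s$ and
$\nm{(1-\PK)u}_{s-\rho}\le K^{-\rho}\nm{u}_s$ for $\rho\ge0$ and $u$ of zero mean.
The addition theorem and the Cauchy--Schwarz inequality give the
Brezis--Gallouet bounds
\begin{equation}\label{q:BG}
   \nmi{\PK u}\lec\ell_K\nm{u}_1,\qquad
   \nmi{\gb\ilap u}\lec\ell_K\bigl(\nm{u}+K^{-1}\nm{u}_1\bigr).
\end{equation}
Since $\dy(\vfi,\Delta\vfi)=\operatorname{curl}\operatorname{div}
(\gb^\perp\vfi\otimes\gb^\perp\vfi)$, the inequalities of Ladyzhenskaya
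(for $\sigma=0$) and Agmon (for $\sigma=1$) give
\begin{equation}\label{q:nl}
   \nm{\dy(\vfi,\Delta\vfi)}_{\sigma-2}\lec\nm{\vfi}_1\nm{\vfi}_{\sigma+2},
   \qquad\sigma\in\{0,1\}.
\end{equation}
A zonal $\zeta\in V_K$ is a polynomial in $z$, and a prime on such a function
denotes $\dy_z$.
We associate with it $\Psi:=\ilap\zeta$ and $U:=\Psi'$, so that
$\zeta=((1-z^2)U)'$.
Integrating this from the nearer pole, we find
\begin{equation}\label{q:U}
   \nmi{U}\le\nmi{\zeta},\qquad
   \sin\tht\,|\gb U|=|\zeta+2zU|\le3\,\nmi{\zeta}.
\end{equation}
Finally, a polynomial $P(z)$ of degree at most $K$ obeys the inequalities of
Markov and Bernstein,
\begin{equation}\label{q:MB}
   \nmi{P'}\le K^2\nmi{P},\qquad\nmi{\dy_\tht P}\le K\nmi{P}.
\end{equation}

\section{Estimates for the Non-zonal Part}\label{s:nz}

To see what is needed, let us compare $\omega$ with a basic state $\zeta+\xi$,
where $\zeta\in V_K$ is zonal and may be large, and $\xi=\Delta\vfi$ is a small
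correction.
The advection of the basic state is
\begin{equation}\label{q:S}\begin{aligned}
   &\dy(\Psi+\vfi,\beta z+\zeta+\xi)=(\beta-S_\zeta)\,\dy_\phi\vfi+\dy(\vfi,\xi),\\
   &S_\zeta u:=U\Delta u-\zeta'u .
\end{aligned}\end{equation}
Note that $S_\zeta$ is linear in $\zeta$ and commutes with $\dy_\phi$ and $\Pbar$.
The difference $w:=\omega-\zeta-\xi$, with $\chi:=\ilap w$, satisfies
\begin{equation}\label{q:w}
   \dy_tw+\dy(\Psi+\vfi+\chi,w)+\dy(\chi,\beta z+\zeta+\xi)=\Delta w+r,
\end{equation}
where the residual is
\begin{equation}\label{q:r}
   r:=f+(\Delta-\dy_t)(\zeta+\xi)-(\beta-S_\zeta)\,\dy_\phi\vfi-\dy(\vfi,\xi).
\end{equation}
If we multiply \eqref{q:w} by $w$ or by $\chi$, we are left with a quadratic
term of the size of $\zeta$, which viscosity cannot absorb.
But when $\beta$ is large the absolute vorticity $\beta z+\zeta$ is monotone
in $z$, and this term can be cancelled exactly by a Casimir.
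For $\kappa\ge1$, let
\begin{equation}\begin{aligned}
   &E(w):=\nm{w}_{-1}^2+\kappa^{-2}\nm{w}^2,\qquad
    D(w):=\nm{w}^2+\kappa^{-2}\nm{w}_1^2,\\
   &N(\xi):=\nm{\vfi}_1+\sup\nolimits_{D(u)=1}
     \bigl\|\bigl(|\gb\vfi|+\kappa^{-1}|\xi|\bigr)\gb\ilap u\bigr\|.
\end{aligned}\end{equation}

\begin{lemma}\label{t:ec}
There are absolute constants $\gamma,C>0$ with the following property.
Let $1\le\kappa\le K$, let $\zeta(t)\in V_K$ be zonal and $C^1$ in $t$,
and let $\xi\in L^\infty_{\rm loc}([0,\infty);L^2)$.
Suppose that for all $t$
\begin{equation}\label{q:small}
   \nmi{\zeta'}+\kappa^2\nmi{\zeta}+\nmi{\dy_t\zeta}\le\gamma\beta\,\frac{\kappa^2}{K^2}
   \qquad\text{and}\qquad N(\xi)\le\gamma .
\end{equation}
Let $w$ solve \eqref{q:w}, with $w\in L^2_{\rm loc}([0,\infty);H^1)$ and
$\dy_tw,\,r\in L^2_{\rm loc}([0,\infty);H^{-1})$.
Then there is a locally absolutely continuous function $H(t)$ such that
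$\frac14E(w)\le H\le E(w)$ and
\begin{equation}\label{q:lyap}
   \ddt{H}+\frac14D(w)\le C\bigl(\nm{r}_{-2}^2+\kappa^{-2}\nm{r}_{-1}^2\bigr).
\end{equation}
\end{lemma}

\noindent
We stress that $w$ is not assumed to be small.
As $D\ge2E\ge2H$, Gronwall's inequality turns \eqref{q:lyap} into
\begin{equation}\label{q:gron}
   \limsup_{t\to\infty}\Bigl\{E(w(t))+\int_t^{t+1}\!D(w)\dd\tau\Bigr\}
   \lec\sup_{t\ge0}\int_t^{t+1}\!\bigl(\nm{r}_{-2}^2+\kappa^{-2}\nm{r}_{-1}^2\bigr)\dd\tau .
\end{equation}
There are two ways to bound $N$.
For $0<\eta<1$, the H\"older and Sobolev inequalities give the first estimate
below, with a constant depending on $\eta$, and \eqref{q:BG} gives the second:
\begin{equation}\label{q:N}
   N(\xi)\lec\nm{\vfi}_{1+\eta}+\kappa^{-1}\nm{\vfi}_{2+\eta},\qquad
   N(\xi)\lec\ell_\kappa\bigl(\nm{\vfi}_1+\kappa^{-1}\nm{\xi}\bigr).
\end{equation}

To make $r$ small we shall invert $\beta-S_\zeta$ on the low modes.

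\begin{lemma}\label{t:S}
Let $\zeta\in V_K$ be zonal and let $u\in H^2$ with $\bar u=0$. Then
\begin{align}
   &\nm{S_\zeta u}_{-1}\lec\nmi{\zeta}\nm{u}_1,\qquad
    |(S_\zeta\dy_\phi u,u)|\lec\nmi{\zeta}\nm{u}_1^2,\label{q:S1}\\
   &\nm{\zeta'}_\rho\lec\nm{\zeta}_{\rho+2}\qquad\text{for }\rho\ge0.\label{q:hardy}
\end{align}
If moreover $u\in V_K$, then
\begin{equation}\label{q:S2}
   \nm{S_\zeta u}_\rho\lec
   \begin{cases}K^2\nmi{\zeta}\nm{u}_\rho,&-1\le\rho\le1,\\
                K^2\nm{\zeta}_\rho\nm{u}_\rho,&\rho>1.\end{cases}
\end{equation}
The constants depend on $\rho$ only.
\end{lemma}

\noindent
Both lemmas are proved in the appendices.
Our main result is expressed through the rate
\begin{equation}
   \Theta_m:=\min\bigl\{1,\ (\eps\mu G)^{m/2}+(\eps\mu)^{\min\{1,\,m/4\}}\bigr\}.
\end{equation}

\begin{theorem}\label{t:main}
Let $s>-1$, $\sigma\in\{0,1\}$ and $m:=s+2-\sigma$.
There are $c_s,C_s>0$ such that the following hold for all $\eps,\mu,G>0$.

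\noindent{\rm(a)}
If $f$ satisfies \eqref{q:hyp}, then every solution of \eqref{q:nse} satisfies
\begin{equation}\label{q:main}
   \limsup_{t\to\infty}\Bigl\{\nm{\wt(t)}_{\sigma-1}^2
      +\mu\int_t^{t+1/\mu}\nm{\wt(\tau)}_\sigma^2\dd\tau\Bigr\}
   \le C_s\,(\mu G\,\Theta_m)^2 .
\end{equation}
{\rm(b)}
There is a smooth steady $f$ satisfying \eqref{q:hyp} for which \eqref{q:nse}
has a steady solution with $\nm{\wt}_\sigma\ge c_s\,\mu G\,\Theta_m$.
\end{theorem}

\noindent
For fixed $\mu$, the quantity estimated in \cite{W} is equivalent to the left
side of \eqref{q:main} with $\sigma=1$.
Under the hypothesis $s=2$ of that paper, its exact worst-case order is thus
$\eps^{3/2}$, while the non-zonal energy and the time-integrated non-zonal
enstrophy ($\sigma=0$) are $O(\eps^2)$.
The bound $O(\eps)$ of \cite{W} already holds for $s=1$, and it becomes
$O(\eps^2)$ for $s\ge3$.
The two terms in $\Theta_m$ come from Rossby waves held stationary by a zonal
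flow and from the linear response to the forcing, respectively.

\begin{proof}
(a) We claim that there is $\delta_s>0$ such that, whenever
\begin{equation}\label{q:K}
   K\ge1,\qquad K^4\le\beta,\qquad GK^2\le\delta_s\beta,
\end{equation}
the function $\omega^K:=(1-\Pbar\PK)\,\omega$ satisfies
\begin{equation}\label{q:claim}
   \limsup_{t\to\infty}\Bigl\{\nm{\omega^K(t)}_{\sigma-1}^2
      +\int_t^{t+1}\nm{\omega^K}_\sigma^2\dd\tau\Bigr\}
   \lec G^2\bigl(K^{-m}+\beta^{-1}\bigr)^2 .
\end{equation}
This implies \eqref{q:main}.
Indeed, the enstrophy inequality
$\frac{\mathrm d}{\mathrm dt}\nm{\omega}^2+\nm{\omega}_1^2\le G^2$
gives \eqref{q:main} with $1$ in place of $\Theta_m$.
Let $K:=\min\{(\delta_s\beta/G)^{1/2},\beta^{1/4}\}$.
If $K<1$, then $1\lec\Theta_m$ and we are done.
Otherwise we use \eqref{q:claim}, noting that $\wt=(1-\Pbar)\omega^K$.

To prove the claim, we begin with the zonal part of the basic state.
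Let
\begin{equation}
   \dy_t\zeta-\Delta\zeta=\PK\bar f,\qquad\zeta(0)=0,
\end{equation}
and put $\eta:=\frac12\min\{1,s+1\}$, so that $s+2-\eta\ge1+\eta$.
From $\nm{\ex^{t\Delta}u}_{s+2-\eta}\lec t^{\eta/2-1}\ex^{-t}\nm{u}_s$ we get
$\nm{\zeta}_{s+2-\eta}\lec G$, and hence $\nm{\dy_t\zeta}_{s-\eta}\lec G$.
Since $H^{1+\eta}\subset L^\infty$, it follows that
\begin{equation}\label{q:zeta}
   \nmi{\zeta}\lec G,\qquad\nmi{\dy_t\zeta}\lec GK^\vartheta,\qquad
   \vartheta:=(1+2\eta-s)_+=\min\{2,(2-s)_+\}.
\end{equation}
By \eqref{q:MB} and \eqref{q:K}, the first condition in \eqref{q:small} holds
with $\kappa=K$ if $\delta_s$ is small.
When $s>2$ we have $\vartheta=0$ and, by \eqref{q:hardy},
$\nmi{\zeta'}\lec\nm{\zeta'}_{s-\eta}\lec G$, so it holds with $\kappa=1$ as well.

Next we construct $\xi$.
By \eqref{q:S2} and \eqref{q:K}, the operator $\PK S_\zeta$ on the non-zonal
part of $V_K$ has norm at most $\beta/2$ in each of $H^s$, $L^2$ and $H^1$, again
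if $\delta_s$ is small.
So at each time there is a unique $y\in V_K$ with $\bar y=0$ and
\begin{equation}\label{q:y}
   \beta y-\PK S_\zeta y=\PK\tilde f,
\end{equation}
and $\nm{y}_s\le2G/\beta$.
We take $\vfi:=\dy_\phi^{-1}y$ and $\xi:=\Delta\vfi$, so that
\begin{equation}\label{q:phi}
   \nm{\vfi}_\rho\le\nm{y}_\rho\lec G\beta^{-1}K^{(\rho-s)_+}.
\end{equation}
In particular
$\nm{\vfi}_{1+\eta}+K^{-1}\nm{\vfi}_{2+\eta}\lec GK^2/\beta\le\delta_s$,
and also $\nm{\vfi}_{2+\eta}\lec\delta_s$ when $s>2$.
By \eqref{q:N}, the second condition in \eqref{q:small} holds for the same
values of $\kappa$ as the first.

With these choices, \eqref{q:r} becomes
\begin{equation}\label{q:r2}
   r=(1-\PK)(f+S_\zeta y)+\Delta\xi-\dy(\vfi,\xi)-\dy_t\xi .
\end{equation}
For $\sigma=0$ and $\sigma=1$, we bound each term in $H^{\sigma-2}$ by
\begin{equation}
   R_\sigma:=GK^{\sigma-2-s}+G\beta^{-1}K^{(\sigma+2-s)_+}.
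\end{equation}
By \eqref{q:S2}, $\nm{S_\zeta y}_s\lec G^2K^2/\beta\lec G$, so the first
term is $\lec GK^{\sigma-2-s}$.
By \eqref{q:nl} and \eqref{q:phi}, the next two are
$\lec(1+\nm{\vfi}_1)\nm{\vfi}_{\sigma+2}\lec R_\sigma$.
For the last, we differentiate \eqref{q:y} in time,
\[
   (\beta-\PK S_\zeta)\,\dy_ty=\PK\dy_t\tilde f+\PK S_{\dy_t\zeta}\,y .
\]
Using \eqref{q:S2}, \eqref{q:zeta}, \eqref{q:phi} and
$\vartheta+(\sigma-s)_+\le(\sigma+2-s)_+$, we obtain
\begin{align*}
   \nm{\dy_t\xi}_{\sigma-2}\le\nm{\dy_ty}_\sigma
   &\lec\beta^{-1}\bigl\{K^{(\sigma+2-s)_+}\nm{\dy_tf}_{s-2}
      +K^2\nmi{\dy_t\zeta}\nm{y}_\sigma\bigr\}\\
   &\lec\beta^{-1}K^{(\sigma+2-s)_+}\bigl(\nm{\dy_tf}_{s-2}+G\bigr).
\end{align*}
Thus $\int_t^{t+1}\nm{r}_{\sigma-2}^2\dd\tau\lec R_\sigma^2$ for all $t\ge0$,
and the right side of \eqref{q:gron} is $\lec R_0^2+\kappa^{-2}R_1^2$.

For $\sigma=0$ we take $\kappa=K$ and note that $R_1\le KR_0$.
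For $\sigma=1$ we multiply \eqref{q:gron} by $\kappa^2$, taking $\kappa=K$ if
$s\le2$ and $\kappa=1$ if $s>2$; either way $\kappa R_0\le R_1$.
In all cases
\[
   \limsup_{t\to\infty}\Bigl\{\nm{w(t)}_{\sigma-1}^2
      +\int_t^{t+1}\nm{w}_\sigma^2\dd\tau\Bigr\}\lec R_\sigma^2 .
\]
Now $\omega^K=\xi+(1-\Pbar\PK)w$ with $\nm{\xi}_\sigma\lec R_\sigma$, and
$R_\sigma\le2G(K^{-m}+\beta^{-1})$ because $K^4\le\beta$.
This proves \eqref{q:claim}.

\smallskip
(b) We use the classical Rossby--Haurwitz waves \cite{Ha}.
Let $u$ be a real multiple of $\operatorname{Re}Y_{(k,1)}$ and let $\alpha\in\Real$.
Then $\omega=\alpha z+u$ is a steady solution of \eqref{q:beta} with
\begin{equation}
   f=2\alpha z+\lambda_ku+b\,\dy_\phi u,\qquad
   b:=\frac\alpha2-\frac{\alpha+\beta}{\lambda_k}.
\end{equation}
Provided that $2|\alpha|\,\nm{z}_s\le G/2$, we can scale $u$ so that
$\nm{f}_s\le G$ and
\[
   \nm{\wt}_\sigma=\nm{u}_\sigma
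   =\tfrac12\,G\,\lambda_k^{(\sigma-s)/2}\,(\lambda_k^2+b^2)^{-1/2}.
\]
With $\alpha=0$ and $k=1$, this is at least $cG\min\{1,\beta^{-1}\}$.
With $\alpha=0$ and $k=\lceil\beta^{1/4}\rceil$ we have $|b|\le\lambda_k$, and it
is at least $cG\min\{1,\beta^{-m/4}\}$.
Finally let $\alpha=2\beta/(\lambda_k-2)$, which makes $b=0$, with the least
$k\ge2$ for which the proviso holds.
Then $\lambda_k\lec1+\beta/G$, and
$\nm{\wt}_\sigma\ge cG\min\{1,(G/\beta)^{m/2}\}$.
The largest of these three lower bounds is at least $cG\,\Theta_m$.
\end{proof}

\section{Collapse of the Global Attractor}\label{s:attr}

From now on $\dy_tf=0$, so that \eqref{q:hyp} reads $\nm{f}_s\le\mu^2G$.
We allow any $s\ge-2$, which covers all body forces in $H^{-1}$, and define
\begin{equation}
   p(s):=\frac{\max\{4,\,s+5\}}{s+3},\qquad
   p_*(s):=\frac{\max\{4,\,s+3\}}{s+3}.
\end{equation}
These exponents agree for $-2\le s\le-1$, and both tend to $1$ as $s\to\infty$.

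\begin{theorem}\label{t:attr}
For each $s\ge-2$ there are $c_s,C_s>0$ such that, if $\nm{f}_s\le\mu^2G$
with $G\ge2$ and
\begin{equation}\label{q:thr2}
   \eps\mu\,\bigl(G\sqrt{\log G}\,\bigr)^{p(s)}\le c_s,
\end{equation}
then \eqref{q:nse} has a steady solution $\omega_*$ with
$\nm{\wt_*}\le C_s\,\mu G\,\Theta_{s+2}$, and every solution satisfies
\begin{equation}\label{q:decay}
   \nm{\omega(t)-\omega_*}\le C_s\,(\eps\mu)^{-1/4}\,\ex^{-\mu t/4}\,\nm{\omega(0)-\omega_*}.
\end{equation}
In particular, $\Attr=\{\omega_*\}$.
\end{theorem}

\begin{proof}
Put $\ell:=\sqrt{\log G}$ and $p:=p(s)\le4$.
We may write \eqref{q:thr2} as $\beta\ge M^4(G\ell)^p$, where $M\ge3$ will be
taken large depending on $s$.
Let $K_0:=(MG\ell)^{1/(s+3)}\ge1$, so that $\ell_{K_0}\lec\ell\sqrt{\log M}$, and set
\[
   K:=\begin{cases}K_0,&s>-1,\\ \beta^{1/4},&s\le-1,\end{cases}
   \qquad g:=G\,\bigl(K^{-s-3}+\beta^{-1}\bigr).
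\]
If $s>-1$, then $K^2\le M(G\ell)^{p-1}$ and $K^2\le MG\ell$, whence
\begin{equation}\label{q:KG}
   K^2G\ell\le\beta/M^3\qquad\text{and}\qquad K^4\le\beta .
\end{equation}
If $s\le-1$, then $K\ge K_0$ and $g\le2GK^{-s-3}$, and $K^{-s-3}\ell_K$
decreases with $K$.
In both cases, therefore,
\begin{equation}\label{q:g}
   g\,\ell_K\lec M^{-1}\sqrt{\log M},
\end{equation}
which is as small as we please.

For $\omega\in L^2$, write $\zeta:=\Pbar\PK\omega$ and $\xi:=\omega-\zeta=\Delta\vfi$.
By \eqref{q:S}, $\omega$ is a steady solution if and only if
\begin{equation}\label{q:st}
   (\beta-S_\zeta)\,\dy_\phi\vfi+\dy(\vfi,\xi)=\Delta\zeta+\Delta\xi+f .
\end{equation}
We apply $\PK\dy_\phi^{-1}(1-\Pbar)$ to this equation.
Since $\PK\vfi=\PK\tilde\vfi$, \eqref{q:S1} and \eqref{q:nl} give
\[
   \beta\,\nm{\PK\vfi}_1\lec\bigl(K^2\nmi{\zeta}+K^3\nm{\xi}\bigr)\nm{\vfi}_1
      +K^3\nm{\xi}+GK^{(1-s)_+}.
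\]
We also have $\nm{(1-\PK)\vfi}_1\le\nm{\xi}/K$ and $K^4\le\beta$.
Hence, for a small $\delta\le\gamma/2$ depending only on $s$, every steady
solution in the closure of
\begin{equation}
   \mathcal O:=\bigl\{\omega\in L^2:\ K^2\nmi{\zeta}+K^3\nm{\xi}<\delta\beta\bigr\}
\end{equation}
satisfies
\begin{equation}\label{q:low}
   \nm{\vfi}_1\lec\nm{\xi}/K+g .
\end{equation}
We now show that $\mathcal O$ contains a steady solution $\omega_*$ with
$\nm{\xi}\lec gK$.

Suppose first that $s>-1$.
The usual Galerkin argument provides a steady solution with
$\nm{\omega_*}_1\le\nm{f}_{-1}\le G$.
By \eqref{q:KG}, condition \eqref{q:K} holds for large $M$, so \eqref{q:claim}
with $\sigma=0$ gives $\nm{\xi}\lec gK$.
By \eqref{q:BG}, $\nmi{\zeta}\lec G\ell_K$.
Then \eqref{q:KG} and \eqref{q:g} show that $\omega_*\in\mathcal O$ for large $M$.

Suppose next that $-2\le s\le-1$, so that $\beta=K^4$.
Consider a steady solution in the closure of $\mathcal O$, with forcing
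$\tau f$ for some $\tau\in[0,1]$; it too satisfies \eqref{q:low}.
We multiply \eqref{q:st} by $\vfi$, which is orthogonal to $\Delta\zeta$, and
use \eqref{q:S1}:
\begin{align*}
   \nm{\xi}^2&\lec\nm{\PK f}_{-1}\nm{\vfi}_1+\nm{(1-\PK)f}_{-2}\nm{\xi}
      +\nmi{\zeta}\nm{\vfi}_1^2\\
   &\lec gK^2\nm{\vfi}_1+gK\nm{\xi}+\delta K^2\nm{\vfi}_1^2 .
\end{align*}
With \eqref{q:low} and $\delta$ small, this gives $\nm{\xi}\lec gK$ and
$\nm{\vfi}_1\lec g$.
Applying $\Pbar\PK$ to \eqref{q:st}, we then find
\[
   \nm{\zeta}_1\lec K\nm{\vfi}_1\nm{\xi}+\nm{\PK f}_{-1}\lec gK^2 .
\]
By \eqref{q:BG}, $K^2\nmi{\zeta}+K^3\nm{\xi}\lec g\ell_K\beta$.
So for large $M$ there is no steady solution on the boundary of $\mathcal O$.
Steady solutions are the fixed points of
\[
   T_\tau(\omega):=\ilap\bigl\{\dy(\ilap\omega,\omega+\beta z)-\tau f\bigr\}.
\]
This map is continuous and compact on the mean-zero functions in $L^2$, because
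its first term is bounded in $W^{1,3/2}$ on bounded sets.
By the energy identity, $\omega=\tau'T_0(\omega)$ with $\tau'\in[0,1]$ forces
$\omega=0$.
The Leray--Schauder degree of $1-T_1$ on the bounded open set $\mathcal O$ is
therefore $1$, and $\omega_*$ exists.

In both cases \eqref{q:low} and \eqref{q:N} give $N(\xi)\lec g\ell_K$ for
$\kappa=K$, and \eqref{q:MB} gives $\nmi{\zeta'}+K^2\nmi{\zeta}\le2\delta\beta$.
Thus \eqref{q:small} holds for large $M$.
The difference $w=\omega-\omega_*$ solves \eqref{q:w} with $r=0$.
It has the regularity required in Lemma~\ref{t:ec} even when $s<-1$, by Galerkin
approximation of \eqref{q:w} and uniqueness, since
\[
   |(\dy(\chi,\omega_*),w)|\le\nm{\omega_*}\nmi{\gb\chi}\nm{w}_1
   \lec\nm{\omega_*}\nm{w}^{1/2}\nm{w}_1^{3/2}.
\]
Now \eqref{q:lyap} gives $H(t)\le\ex^{-t/2}H(0)$, and hence
$\nm{w(t)}\lec K\ex^{-t/4}\nm{w(0)}$.
As $K\le\beta^{1/4}$, this is \eqref{q:decay}.
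The bound on $\wt_*$ follows from Theorem~\ref{t:main} if $s>-1$, and from
$\nm{\wt_*}\le\nm{\xi}\lec G\beta^{-(s+2)/4}$ otherwise.
\end{proof}

For the converse we place a small unstable vortex at the pole, where the
gradient of the Coriolis parameter vanishes.

\begin{lemma}\label{t:inst}
There are a radial function $\Phi=\Phi(|x|)\in C_c^\infty(\Real^2)$ and a constant
$\gamma_1\in(0,1)$ with the following property.
If $K^{-1}$, $A^{-1}$ and $\beta/(AK^4)$ all lie in $(0,\gamma_1]$, then the
linearisation of \eqref{q:beta} about the zonal flow with streamfunction
$\psi_0:=A\,\Phi(2K\tan(\tht/2))$ has an eigenvalue with positive real part.
The eigenfunction is proportional to $\ex^{\im n\phi}$ with $n\ne0$.
\end{lemma}

\noindent
The proof is in Appendix~\ref{s:inst}.

\begin{theorem}\label{t:low}
For each $s\ge-2$ there is $C_s$ such that, for all $\mu>0$ and $G\ge C_s$, there is
a smooth zonal $f$ with $\nm{f}_s\le\mu^2G$ for which
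\begin{equation}
   \dimh\Attr\ge2\qquad\text{whenever}\qquad\eps\mu\,G^{p_*(s)}\ge C_s .
\end{equation}
\end{theorem}

\begin{proof}
The flow $\psi_0$ of Lemma~\ref{t:inst} is steady under the forcing
$f=-\Delta^2\psi_0$, whatever $\beta$ is.
By scaling, $\nm{\Delta^i\psi_0}\le c(i)\,AK^{2i-1}$ for integers $i\ge1$, and
interpolation gives $\nm{f}_s\le c'AK^{s+3}$ with $c'=c'(s)$.
We choose $A$ and $K$ with $c'AK^{s+3}=G$, taking $A=1/\gamma_1$ if $s\le1$
and $K=1/\gamma_1$ if $s>1$.
For large $G$, the lemma then applies to all
$\beta\le\gamma_1AK^4=c\,G^{p_*(s)}$.
The unstable eigenfunction and its complex conjugate are independent.
So the steady state has an unstable manifold of dimension at least two, and
this manifold lies in $\Attr$ \cite{BV}.
\end{proof}

Taking $s=-1$ in Theorems \ref{t:attr} and~\ref{t:low} gives \eqref{q:thr}.
If $f=\mu^2Gf_0$ with $f_0$ smooth and fixed, Theorem~\ref{t:attr} with large $s$
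shows that $\Attr$ is a point for $\eps\mu\le c(f_0,\eta)\,G^{-1-\eta}$, for any
$\eta>0$ and $G\ge2$.
The forcing used above for $s>1$ is of this form, so the exponent $1$ cannot
be lowered.
Two gaps remain.
We do not know whether the logarithm in \eqref{q:thr2} is needed, and for
$-1<s<\infty$ we have only placed the optimal exponent between $p_*(s)$
and $p(s)$.

\appendix

\section{Proof of Lemma~\ref{t:ec}}

\begin{proof}
All constants in this proof are absolute, and $\gamma\le1/4$.
Let
\[
   Q:=\beta z+\zeta,\qquad a:=\frac{\beta+\kappa^2U}{\beta+\zeta'} .
\]
From \eqref{q:small}, \eqref{q:U} and \eqref{q:MB}, we have
$\beta/2\le Q'\le2\beta$ and
\begin{equation}\label{q:a}
   \tfrac12\le a\le2,\qquad|\dy_\tht a|\lec\gamma\kappa,\qquad
   |a'|+|\dy_ta|\lec\gamma\kappa^2 .
\end{equation}
Let $Z(\cdot,t):\Real\to[-1,1]$ be the inverse of $Q(\cdot,t)$, continued by the
constants $\pm1$.
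It is Lipschitz with constant $2/\beta$ in its first argument, and with constant
$2\gamma$ in $t$, because $|\dy_tQ|\le\gamma\beta$.
Put $h_1:=\kappa^{-2}\,a\circ Z$.
Since $(\Psi+\beta\kappa^{-2}z)'=\kappa^{-2}aQ'$, the function $h_1(\cdot,t)$
has a primitive $h(\cdot,t)$ with
\begin{equation}\label{q:h}
   h(Q)=\Psi+\beta\kappa^{-2}z .
\end{equation}
We define
\begin{equation}
   H:=\frac12\nm{w}_{-1}^2+\int_{S^2}\mathcal C,\qquad
   \mathcal C:=\int_0^w(w-y)\,h_1(Q+y)\dd y .
\end{equation}
By \eqref{q:a}, $\frac14E\le H\le E$.
Again by \eqref{q:a}, $h_1(Q+y)$ is Lipschitz in $t$ with constant $\lec\gamma$.
So at fixed $w$, $\mathcal C$ is Lipschitz in $t$ with constant $\lec\gamma w^2$.

The estimate that lets us handle large $w$ is
\begin{equation}\label{q:key}
   |h_1(Q+y)-h_1(Q)|\,|\gb Q|\lec\gamma\kappa^{-1}|y|\qquad\text{for all }y\in\Real .
\end{equation}
To prove it at colatitude $\tht$, define $\tht_1\in[0,\pi]$ by $\cos\tht_1=Z(Q+y)$.
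As the sine is concave on $[0,\pi]$,
\[
   \tfrac12\,|\tht_1-\tht|\sin\tht\le|\cos\tht_1-\cos\tht|\le2|y|/\beta .
\]
Now \eqref{q:key} follows from $|\gb Q|\le2\beta\sin\tht$ and
$|h_1(Q+y)-h_1(Q)|\lec\gamma\kappa^{-1}|\tht_1-\tht|$.
Let $q:=Q+w$ and $v:=\dy_w\mathcal C=h(q)-h(Q)$.
Then $\gb v=h_1(q)\gb w+(h_1(q)-h_1(Q))\gb Q$, and \eqref{q:key} gives
\begin{equation}\label{q:v}
   |\gb v-h_1(q)\gb w|\lec\gamma\kappa^{-1}|w|,\qquad
   |v-h_1(Q)w|\,|\gb Q|\lec\gamma\kappa^{-1}w^2 .
\end{equation}
In particular $\nm{\gb v}\lec\kappa^{-1}D^{1/2}$, where $D=D(w)$.
Thus $v\in L^2_{\rm loc}H^1$, and mollifying $w$ in time justifies the chain rule
\begin{equation}\label{q:chain}
   \ddt{H}\le(v-\chi,\dy_tw)+c\gamma\nm{w}^2 .
\end{equation}

With $\psi=\Psi+\vfi+\chi$, multiplying \eqref{q:w} by $-\chi$ gives
\begin{equation}\label{q:en}
   -(\chi,\dy_tw)=-\nm{w}^2-(\chi,r)+(w,\dy(\chi,\vfi))-(\Psi,\dy(\chi,w)).
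\end{equation}
To multiply by $v$, we first rewrite \eqref{q:w} as
\[
   \dy_tw=\Delta w+r-\dy(\psi,q)+\dy(\vfi,Q)-\dy(\chi,\xi).
\]
The quantities $(h(q),\dy(\psi,q))$, $(h(Q),\dy(\psi,Q))$ and
$(h(Q),\dy(\Psi,w))$ all vanish, and so does
$(z,\dy(\chi,w))=-(\dy_\phi\chi,\Delta\chi)$.
Hence, using \eqref{q:h},
\begin{align*}
   -(v,\dy(\psi,q))&=(h(Q),\dy(\chi,w))+(h(Q),\dy(\vfi,w))\\
   &=(\Psi,\dy(\chi,w))-(h_1(Q)w,\dy(\vfi,Q)).
\end{align*}
The first term here cancels the last one in \eqref{q:en}, and \eqref{q:chain}
becomes
\begin{equation}\label{q:dH}\begin{aligned}
   \ddt{H}+\nm{w}^2+(\gb v,\gb w)
   &\le(v-\chi,r)+(w,\dy(\chi,\vfi))-(\xi,\dy(v,\chi))\\
   &\qquad+(v-h_1(Q)w,\dy(\vfi,Q))+c\gamma\nm{w}^2 .
\end{aligned}\end{equation}
By \eqref{q:a} and \eqref{q:v},
$\nm{w}^2+(\gb v,\gb w)\ge(\frac12-c\gamma)D$.
On the right, we use the zero mean of $r$, the bound $N(\xi)\le\gamma$,
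\eqref{q:v} and Ladyzhenskaya's inequality:
\begin{align*}
   &|(v-\chi,r)|\lec D^{1/2}\bigl(\kappa^{-1}\nm{r}_{-1}+\nm{r}_{-2}\bigr),\\
   &|(w,\dy(\chi,\vfi))|+|(\xi,\dy(v,\chi))|
      \le\bigl(\nm{w}+\kappa\nm{\gb v}\bigr)N(\xi)\,D^{1/2}\lec\gamma D,\\
   &|(v-h_1(Q)w,\dy(\vfi,Q))|\lec\gamma\kappa^{-1}\nm{\vfi}_1\nm{w}_{L^4}^2
      \lec\gamma\kappa^{-1}\nm{w}\nm{w}_1\le\gamma D .
\end{align*}
For small $\gamma$, Young's inequality now gives \eqref{q:lyap}.
\end{proof}

\section{Proof of Lemma~\ref{t:S}}

\begin{proof}
By density we may take $u$ smooth.
Let $v$ be smooth with $\bar v=0$.
Both functions vanish at the poles, and
$\nm{v/\sin\tht}\le\nm{\dy_\phi v/\sin\tht}\le\nm{v}_1$, and likewise for $u$.
Integrating by parts,
\[
   (S_\zeta u,v)=-(U\gb u,\gb v)-(\gb u,v\gb U)+(\zeta,\dy_z(uv)).
\]
By \eqref{q:U} and $|\dy_zu|\le|\gb u|/\sin\tht$, the right side is at most
$6\nmi{\zeta}\nm{u}_1\nm{v}_1$ in modulus.
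As $S_\zeta u$ has no zonal part, this proves the first bound in \eqref{q:S1}.
Since $U$ and $\zeta'$ do not depend on $\phi$,
\[
   (S_\zeta\dy_\phi u,u)=-(U\Delta u,\dy_\phi u)=(\gb u,\dy_\phi u\,\gb U).
\]
The second bound follows from \eqref{q:U} and $|\dy_\phi u|\le\sin\tht\,|\gb u|$.

For \eqref{q:hardy}, let $\zeta_k$ and $\zeta'_j$ be the coefficients of $\zeta$
and $\zeta'$ in the basis $Y_{(k,0)}$.
The Legendre polynomials satisfy $P_k'=\sum(2j+1)P_j$, summed over
$0\le j<k$ with $k-j$ odd.
By the Cauchy--Schwarz inequality,
\[
   |\zeta'_j|^2\le(2j+1)\Bigl(\sum\nolimits_{k>j}\sqrt{2k+1}\,|\zeta_k|\Bigr)^2
   \lec\sum\nolimits_{k>j}k^3|\zeta_k|^2 .
\]
Multiplying by $(j+1)^{2\rho}$ and summing over $j$ gives \eqref{q:hardy}.

Finally let $u\in V_K$, so that $S_\zeta u\in V_{2K}$.
If $|\rho|\le1$, then
\[
   \nm{S_\zeta u}_\rho\lec K^{\rho+1}\nm{S_\zeta u}_{-1}
   \lec K^{\rho+1}\nmi{\zeta}\,K^{1-\rho}\nm{u}_\rho .
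\]
If $\rho>1$, then $H^\rho$ is an algebra, and \eqref{q:hardy} gives
$\nm{U}_\rho\lec\nm{\zeta}_\rho$ and $\nm{\zeta'}_\rho\lec K^2\nm{\zeta}_\rho$.
This proves \eqref{q:S2}.
\end{proof}

\section{Proof of Lemma~\ref{t:inst}}\label{s:inst}

\begin{proof}
We use the following form of Vishik's theorem \cite{Vi}, given in
\cite[Theorem~2.1, Proposition~2.2 and its proof]{ABC}.
There is a smooth, compactly supported circular velocity field on $\Real^2$
about which the linearised Euler equation has an eigenvalue $\Lambda_0$ with
$\operatorname{Re}\Lambda_0>0$, the eigenfunction being a vorticity
$v(\varrho)\ex^{\im n\phi}\in L^2(\Real^2)$ with $|n|\ge2$.
Here $(\varrho,\phi)$ are polar coordinates, and below a prime denotes $\dy_\varrho$.
Let $\Phi(\varrho)$ be the compactly supported streamfunction of this field.
On $X:=L^2(\varrho\dd\varrho)$, the linearised operator is
$\mathcal M_0+\mathcal K_0$, where
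\[
   \mathcal M_0v:=-\im n\varrho^{-1}\Phi'v,\qquad
   \mathcal K_0v:=\im n\varrho^{-1}(\Delta_x\Phi)'\,\mathcal Gv .
\]
In these formulae $\Delta_x$ is the planar Laplacian, and its inverse on the
$n$th mode is
\[
   \mathcal Gv(\varrho):=-\frac1{2|n|}\int_0^\infty
   \min\{\varrho/\varrho_1,\varrho_1/\varrho\}^{|n|}\,v(\varrho_1)\,\varrho_1\dd\varrho_1 .
\]

In the stereographic coordinate $\varrho=2K\tan(\tht/2)$, the metric of the sphere
is $K^{-2}j^2|\mathrm dx|^2$ with $j:=(1+\varrho^2/4K^2)^{-1}$.
Both the Laplacian and the Jacobian are $K^2j^{-2}$ times their planar versions.
The linearisation of \eqref{q:beta} about $\psi_0$ is
\[
   w\mapsto\Delta w-\dy(\psi_0,w)-\dy(\ilap w,\Delta\psi_0)-\beta\,\dy_\phi\ilap w .
\]
The substitution $w=j^{-1}v(\varrho)\ex^{\im n\phi}$, which is unitary up to a
constant factor, turns its restriction to the $n$th mode into
$AK^2(\mathcal M+\mathcal K)$, where, with $b:=\beta/(AK^4)$,
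\begin{equation}\begin{aligned}
   \mathcal Mv&:=A^{-1}j^{-1}\Delta_x(j^{-1}v)-\im n\,j^{-2}\varrho^{-1}\Phi'v
      -\im n\,b\,j\,\mathcal G(jv),\\
   \mathcal Kv&:=\im n\,j^{-1}\varrho^{-1}(j^{-2}\Delta_x\Phi)'\,\mathcal G(jv).
\end{aligned}\end{equation}
The operator $\mathcal M$ is the sum of a non-positive self-adjoint operator and a
bounded skew-adjoint one.
Hence $\nm{(\Lambda-\mathcal M)^{-1}}\le1/\operatorname{Re}\Lambda$ for
$\operatorname{Re}\Lambda>0$, and the same holds for $\mathcal M_0$.

Suppose that the lemma fails.
Then there is a sequence along which $(K^{-1},A^{-1},b)\to0$ and
$\mathcal M+\mathcal K$ has no eigenvalue in the right half-plane.
Along it, $0<j\le1$ and $j\to1$ smoothly on compact sets.
If $v\in C_c^\infty(0,\infty)$, then
$|\mathcal G(jv)|\le c(v)(1+\varrho)^{-|n|}\in X$, and so
$\mathcal Mv\to\mathcal M_0v$.
As $\mathcal M_0$ is bounded, the resolvent identity shows that
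$(\Lambda-\mathcal M)^{-1}\to(\Lambda-\mathcal M_0)^{-1}$ strongly.
Since $\Phi$ has compact support and $|n|\ge2$, dominated convergence gives
$\mathcal K\to\mathcal K_0$ in the Hilbert--Schmidt norm.
Therefore
\[
   F(\Lambda):=1-(\Lambda-\mathcal M)^{-1}\mathcal K\ \longrightarrow\
   F_0(\Lambda):=1-(\Lambda-\mathcal M_0)^{-1}\mathcal K_0
\]
in operator norm.
By the resolvent bound, the convergence is locally uniform in the right half-plane.

Now $F_0(\Lambda)$ is invertible for large $\operatorname{Re}\Lambda$ and not at
$\Lambda_0$.
By the analytic Fredholm theorem, it is invertible on a small circle around
$\Lambda_0$, so the operators $F(\Lambda)^{-1}$ are eventually uniformly bounded there.
By our assumption and the Fredholm alternative, each $F^{-1}$ is analytic
throughout the right half-plane.
The maximum principle then bounds $F(\Lambda_0)^{-1}$ uniformly.
This makes $F_0(\Lambda_0)$ injective, a contradiction.
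\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D.~Albritton, E.~Bru\'e and M.~Colombo,
Non-uniqueness of Leray solutions of the forced Navier--Stokes equations,
\emph{Ann. of Math.} \textbf{196} (2022), 415--455; arXiv:2112.03116.

\bibitem{AW} M.~A.~H. Al-Jaboori and D.~Wirosoetisno,
Navier--Stokes equations on the $\beta$-plane,
\emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{16} (2011), 687--701.

\bibitem{Arn} V.~I. Arnold,
On an a priori estimate in the theory of hydrodynamical stability,
\emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{79} (1969), 267--269.

\bibitem{BV} A.~V. Babin and M.~I. Vishik,
\emph{Attractors of Evolution Equations}, North-Holland, 1992.

\bibitem{CM} B.~Cheng and A.~Mahalov,
Euler equation on a fast rotating sphere---time-averages and zonal flows,
\emph{Eur. J. Mech. B Fluids} \textbf{37} (2013), 48--58.

\bibitem{CG} A.~Constantin and P.~Germain,
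Stratospheric planetary flows from the perspective of the Euler equation on a
rotating sphere, \emph{Arch. Ration. Mech. Anal.} \textbf{245} (2022), 587--644.

\bibitem{FKM} A.~Farhat, A.~Kumar and V.~R. Martinez,
Upper bounds on the dimension of the global attractor of the 2D Navier--Stokes
equations on the $\beta$-plane, arXiv:2409.02868.

\bibitem{GS} Th.~Gallay and V.~\v{S}ver\'ak,
Arnold's variational principle and its application to the stability of planar
vortices, \emph{Anal. PDE} \textbf{17} (2024), 681--722.

\bibitem{Ha} B.~Haurwitz,
The motion of atmospheric disturbances on the spherical earth,
\emph{J. Mar. Res.} \textbf{3} (1940), 254--267.

\bibitem{Il} A.~A. Ilyin,
The Navier--Stokes and Euler equations on two-dimensional closed manifolds,
\emph{Math. USSR-Sb.} \textbf{69} (1991), 559--579.

\bibitem{KISZ} A.~Kostianko, A.~Ilyin, D.~Stone and S.~Zelik,
Multi-vortices and lower bounds on the attractor dimensions for 2D
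Navier--Stokes equations, arXiv:2507.04645.

\bibitem{MS} M.~E. McIntyre and T.~G. Shepherd,
An exact local conservation theorem for finite-amplitude disturbances to
non-parallel shear flows, with remarks on Hamiltonian structure and on Arnol'd's
stability theorems, \emph{J. Fluid Mech.} \textbf{181} (1987), 527--565.

\bibitem{MW} N.~Miyajima and D.~Wirosoetisno,
Navier--Stokes equations on the $\beta$-plane: determining modes and nodes,
arXiv:1802.08644.

\bibitem{Sh87} T.~G. Shepherd,
Non-ergodicity of inviscid two-dimensional flow on a beta-plane and on the
surface of a rotating sphere, \emph{J. Fluid Mech.} \textbf{184} (1987), 289--302.

\bibitem{Sh88} T.~G. Shepherd,
Rigorous bounds on the nonlinear saturation of instabilities to parallel shear
flows, \emph{J. Fluid Mech.} \textbf{196} (1988), 291--322.

\bibitem{Vi} M.~Vishik,
Instability and non-uniqueness in the Cauchy problem for the Euler equations of
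an ideal incompressible fluid. Part II, arXiv:1805.09440.

\bibitem{W} D.~Wirosoetisno,
Navier--Stokes equations on a rapidly rotating sphere,
\emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{20} (2015), 1251--1259;
arXiv:1308.1045.

\end{thebibliography}

\end{document}
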